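\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A short proof of Anderson localization\\ for completely resonant phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Yuan proved that the almost Mathieu operator $H_{\lambda,\alpha,\theta}$ has Anderson localization when $2\theta\in\alpha\Z+\Z$ and $|\lambda|>e^{7\beta}$. We give a short proof of this theorem, valid for $|\lambda|>e^{4\beta}$. It uses Lagrange interpolation at consecutive points of an orbit and one inequality for $2\times2$ matrices. It needs no Green's function expansion and no distinction between resonant and non-resonant sites.
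\end{abstract}

\section{Introduction}

The almost Mathieu operator acts on $\ell^2(\Z)$ by
\begin{equation}\label{amo}
(H_{\lambda,\alpha,\theta}u)(n)=u(n+1)+u(n-1)+2\lambda\cos2\pi(\theta+n\alpha)\,u(n).
\end{equation}
Here the coupling $\lambda$ and the phase $\theta$ are real, and the frequency $\alpha$ is irrational. \emph{Anderson localization} means that the spectrum is pure point and all eigenfunctions decay exponentially.

The phase is called \emph{completely resonant} if $2\theta\in\alpha\Z+\Z$. At such a phase the potential is symmetric under a reflection of $\Z$. Through Aubry duality, localization at these phases is a tool for opening spectral gaps \cite{AJ2,Puig}.

The arithmetic of $\alpha$ enters through
\begin{equation}\label{beta}
\beta=\beta(\alpha)=\limsup_{n\to\infty}\frac{\ln q_{n+1}}{q_n},
\end{equation}
where $q_n$ are the denominators of the continued fraction convergents of $\alpha$.

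Avila and Jitomirskaya \cite{AJ1} conjectured localization at completely resonant phases for $|\lambda|>e^{2\beta}$. For Diophantine $\alpha$ this is due to Jitomirskaya, Koslover and Schulteis \cite{JKS}, and for $\beta=0$ to Avila and Jitomirskaya \cite{AJ2}. Liu and Yuan \cite{LY} proved localization for every finite $\beta$ and $|\lambda|>e^{7\beta}$. Liu lowered the constant $7$ to $3$ in \cite{L1} and to $2$ in \cite{L2}, and showed in \cite{L3} that $2$ is optimal. The proofs in \cite{LY,L1,L2} share one scheme. Sites are classified as resonant or non-resonant at each scale $q_n$. For each class, products of sines are estimated over specially chosen unions of intervals, and the resulting bounds on Green's functions are iterated. We give a much shorter proof of the theorem of Liu and Yuan, in the following stronger form.

\begin{theorem}\label{main}
Let $\alpha$ be irrational with $\beta(\alpha)<\infty$, let $2\theta\in\alpha\Z+\Z$, and let $|\lambda|>e^{4\beta}$. Then $H_{\lambda,\alpha,\theta}$ has Anderson localization, and every eigenfunction $\phi$ satisfies
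\[
\limsup_{|n|\to\infty}\frac{\ln|\phi(n)|}{|n|}\le-(\ln|\lambda|-4\beta).
\]
In particular, Anderson localization holds for $|\lambda|>e^{7\beta}$.
\end{theorem}

\begin{remark}
Only the proof is new. The statement is contained in \cite{L1,L2}, and our argument does not cover the range $e^{2\beta}<|\lambda|\le e^{4\beta}$ obtained there. The only result from spectral theory that we quote is Shnol's theorem.
\end{remark}

The idea is as follows. Suppose that a generalized eigenfunction is about as large at a distant site $y$ as at $0$. Then the transfer matrix over an interval containing $0$ or $y$ is essentially bounded by the larger of the transfer matrices over the two pieces on either side of that site. Interpolation and the reflection symmetry let us replace any interval of length $m$ at this scale by one inside $[-m/2,3m/2]$, at subexponential cost. Alternating these two operations, we find that transfer matrices of length almost $2y$ are no larger than those of length $y$. But if $L$ is the Lyapunov exponent, the former reach roughly $e^{2(L-2\beta)y}$, while the latter are at most roughly $e^{Ly}$. This is impossible when $L>4\beta$.

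Several ingredients have earlier sources. Lagrange interpolation in the phase is Jitomirskaya's method \cite{J}, and a bound of the type \eqref{global} appears in \cite{AJ2}. The bound $L\ge\ln|\lambda|$ is Herman's \cite{H}. The generating function in Lemma \ref{prod} is a form of the $q$-binomial theorem; its use for $|q|=1$ goes back to Hardy and Littlewood \cite{HL}, see also \cite{DLPS}. Lemma \ref{split} is a matrix version of the Poisson formula, which Liu \cite[\S3]{L2} also used to bound determinants from above. What we add is the use of the estimate \eqref{local}, in which $\beta$ does not appear, to run an induction on the length of the interval.

In \S2 we fix notation and collect elementary facts. In \S3 we prove the interpolation estimates, and in \S4 the splitting inequality. Theorem \ref{main} is proved in \S5.

\section{Preliminaries}

Write $H=H_{\lambda,\alpha,\theta}$. A \emph{generalized eigenfunction} is a real solution $\phi\not\equiv0$ of $H\phi=E\phi$, $E\in\R$, with $\sup_n|\phi(n)|/(1+|n|)<\infty$. Shnol's theorem \cite{Ber} states that the spectral measures of $H$ are carried by the set of $E$ for which a generalized eigenfunction exists. Hence it suffices to prove the decay estimate of Theorem \ref{main} for every generalized eigenfunction. Indeed, all these energies are then eigenvalues, so the spectrum is pure point. The estimate also applies to the real and imaginary parts of any eigenfunction.

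Fix such $E$ and $\phi$. Throughout, $\eps>0$ is arbitrary, and $C$ denotes constants which may depend on $\eps$ and on $\lambda,\alpha,\theta,E,\phi$. Vectors carry the Euclidean norm and matrices the operator norm.

Let $\omega=e^{2\pi i\alpha}$. For $q_n\le r<q_{n+1}$, the best approximation property of convergents gives $\operatorname{dist}(r\alpha,\Z)\ge\operatorname{dist}(q_n\alpha,\Z)\ge1/(2q_{n+1})$. By \eqref{beta},
\begin{equation}\label{dioph}
|1-\omega^r|^{-1}\le Ce^{(\beta+\eps)r},\qquad r\ge1.
\end{equation}
This is all we use about continued fractions.

Define
\[
A(x)=\begin{pmatrix}E-2\lambda\cos2\pi x&-1\\1&0\end{pmatrix},\qquad
A_m(x)=A(x+(m-1)\alpha)\cdots A(x+\alpha)A(x),
\]
with $A_0=I$. For integers $a\le b$, let $T(a,b)=A_{b-a}(\theta+a\alpha)$ be the transfer matrix over $[a,b]$. The vectors $\Phi(n)=(\phi(n),\phi(n-1))^t$ are nonzero and satisfy $\Phi(b)=T(a,b)\Phi(a)$.

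\begin{lemma}\label{growth}
There is a number $L\ge\ln|\lambda|$ such that, for all $m\ge0$,
\begin{equation}\label{L}
e^{Lm}\le\sup_{x\in\R}\|A_m(x)\|\le Ce^{(L+\eps)m}.
\end{equation}
\end{lemma}

\begin{proof}
The sequence $S_m=\sup_x\|A_m(x)\|$ is submultiplicative. So $\frac1m\ln S_m$ converges to its infimum $L$. The function $A_m$ is a trigonometric polynomial of degree $m$, and its coefficient of $e^{2\pi imx}$ has norm $|\lambda|^m$. Hence $S_m\ge|\lambda|^m$ and $L\ge\ln|\lambda|$. Both bounds in \eqref{L} follow.
\end{proof}

Choose $p\in\Z$ with $2\theta+(p-1)\alpha\in\Z$. The potential in \eqref{amo} is then invariant under $n\mapsto p-1-n$. Thus $T(p-b,p-a)$ is the product of the same factors as $T(a,b)$, in the opposite order. With $\sigma=\operatorname{diag}(1,-1)$ we have $A(x)^t=\sigma A(x)\sigma$, so $T(p-b,p-a)=\sigma T(a,b)^t\sigma$. In particular,
\begin{equation}\label{refl}
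\|T(p-b,p-a)\|=\|T(a,b)\|.
\end{equation}

\section{Interpolation along the orbit}

The Lagrange basis for the nodes $1,\omega,\omega^2,\dots$ is built from the products
\[
B_m(z)=\prod_{l=1}^{m}\frac{1-z\omega^{l-1}}{1-\omega^l},\qquad B_0(z)=1.
\]

\begin{lemma}\label{prod}
For all $m\ge0$, $|z|=1$ and $n\in\Z$,
\[
|B_m(z)|\le Ce^{(\beta+\eps)m},\qquad |B_m(\omega^n)|\le Ce^{\eps(m+|n|)}.
\]
\end{lemma}

\begin{proof}
Put $c_r=(1-z^r)/(1-\omega^r)$ and
\[
G(t)=\exp\Big(\sum_{r\ge1}c_r\frac{t^r}{r}\Big)=\sum_{m\ge0}g_mt^m.
\]
By \eqref{dioph}, $G$ is analytic near $0$. Since $c_r(1-\omega^r)=1-z^r$, we have $G(t)/G(\omega t)=(1-zt)/(1-t)$. Comparing coefficients in $(1-t)G(t)=(1-zt)G(\omega t)$ gives
\[
(1-\omega^m)g_m=(1-z\omega^{m-1})g_{m-1},\qquad g_0=1.
\]
Hence $g_m=B_m(z)$. By Cauchy's estimate, for every $\rho>0$ for which the series below converges,
\begin{equation}\label{cauchy}
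|B_m(z)|\le\rho^{-m}\exp\Big(\sum_{r\ge1}|c_r|\frac{\rho^r}{r}\Big).
\end{equation}

For the first bound, take $\rho=e^{-\beta-\eps}$. By \eqref{dioph} with $\eps/2$, the series is bounded uniformly in $z$.

For the second, take $z=\omega^n$ and $\rho=e^{-\eps}$, and choose $R$ with $\sum_{r>R}\rho^r/r\le\eps$. For $r\le R$ use $|c_r|\le2/|1-\omega^r|$. For $r>R$ use $|c_r|=|1-\omega^{nr}|/|1-\omega^r|\le|n|$. The series in \eqref{cauchy} is then at most $C+\eps|n|$.
\end{proof}

\begin{lemma}\label{interp}
Let $f(x)=\sum_{|l|\le m}f_le^{2\pi ilx}$ have matrix coefficients, and let $\mu=\max_{0\le j\le2m}\|f(j\alpha)\|$. Then
\begin{align}
\|f(x)\|&\le Ce^{(2\beta+\eps)m}\mu&&\text{for all }x\in\R,\label{global}\\
\|f(n\alpha)\|&\le Ce^{\eps(m+|n|)}\mu&&\text{for all }n\in\Z,\label{local}
\end{align}
where $C$ depends only on $\alpha$ and $\eps$.
\end{lemma}

\begin{proof}
With $z=e^{2\pi ix}$, the function $z^mf(x)$ is a polynomial in $z$ of degree at most $2m$. Lagrange interpolation at $1,\omega,\dots,\omega^{2m}$ gives
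\[
\|f(x)\|\le\mu\sum_{j=0}^{2m}\ \prod_{\substack{0\le k\le2m\\k\ne j}}\frac{|z-\omega^k|}{|\omega^j-\omega^k|}
=\mu\sum_{j=0}^{2m}|B_j(\bar z)|\,|B_{2m-j}(\bar z\omega^{j+1})|.
\]
The two factors on the right collect the terms $k<j$ and $k>j$. By Lemma \ref{prod}, each summand is at most $Ce^{2(\beta+\eps)m}$. If $z=\omega^n$, each summand is at most $Ce^{\eps(4m+2|n|)}$. Since $\eps$ is arbitrary, both claims follow.
\end{proof}

\begin{theorem}\label{window}
For every $m\ge0$ there are integers $a_m$ and $b_m=a_m+m$ such that
\begin{gather}
-\tfrac12m-|p|-1\le a_m\le b_m\le\tfrac32m+|p|+1,\label{where}\\
e^{(L-2\beta-\eps)m}\le C\,\|T(a_m,b_m)\|,\label{large}\\
\|T(n,n+m)\|\le Ce^{\eps(m+|n|)}\|T(a_m,b_m)\|\quad\text{for all }n\in\Z.\label{move}
\end{gather}
\end{theorem}

\begin{proof}
Let $n_0=-\lfloor3m/2\rfloor$ and $f(x)=A_m(\theta+n_0\alpha+x)$. Then $T(n,n+m)=f((n-n_0)\alpha)$. The maximum $\mu$ in Lemma \ref{interp} therefore equals $\|T(a,b)\|$ for some interval $[a,b]\subset[-\frac32m,\frac32m+1]$ with $b-a=m$.

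If $a\ge-m/2$, take $[a_m,b_m]=[a,b]$. Otherwise $b<m/2$, and we take $[a_m,b_m]=[p-b,p-a]$. In both cases \eqref{where} holds, and $\|T(a_m,b_m)\|=\mu$ by \eqref{refl}. Now \eqref{large} follows from \eqref{L} and \eqref{global}. Finally, \eqref{move} follows from \eqref{local}, because $|n-n_0|\le|n|+2m$.
\end{proof}

\section{Splitting of transfer matrices}

\begin{lemma}\label{split}
For all integers $a\le c\le b$,
\[
\|\Phi(c)\|\,\|T(a,b)\|\le\|\Phi(b)\|\,\|T(a,c)\|+\|\Phi(a)\|\,\|T(c,b)\|.
\]
\end{lemma}

\begin{proof}
Write $w=\Phi(c)$, $P=T(a,c)$, $Q=T(c,b)$, and let $J$ be the rotation by $\pi/2$. Then $\|w\|^2I=ww^t+(Jw)(Jw)^t$. Multiplying by $Q$ on the left and by $P$ on the right, we get
\[
\|w\|^2\,T(a,b)=(Qw)(P^tw)^t+(QJw)(P^tJw)^t.
\]
Here $Qw=\Phi(b)$. Since $\det P=1$, we also have $P^tJw=JP^{-1}w=J\Phi(a)$. Take norms and divide by $\|w\|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

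Let
\[
\gamma=-\limsup_{|n|\to\infty}\frac{\ln\|\Phi(n)\|}{|n|}.
\]
Since $\phi$ grows at most linearly, $\gamma\ge0$. As $L\ge\ln|\lambda|$, it is enough to prove $\gamma\ge L-4\beta$. Assume instead that $0\le\gamma<L-4\beta$.

The function $n\mapsto\phi(p-1-n)$ is also a generalized eigenfunction, with the same $E$ and $\gamma$. Replacing $\phi$ by it if necessary, we find a sequence of integers $y\to+\infty$ along which $\frac1y\ln\|\Phi(y)\|\to-\gamma$. We write $X\lesssim X'$ if, for every $\eps>0$, we have $X\le e^{\eps y}X'$ for all large $y$ in this sequence, uniformly over the sites in the stated range. Put
\[
N(a,b)=e^{-\gamma(b-a)}\|T(a,b)\|.
\]

\medskip
\noindent\textbf{Step 1: intervals can be cut at $0$ and at $y$.}
Let $c\in\{0,y\}$ and $|n|\le3y$. By the definition of $\gamma$ and the choice of $y$, we have $\|\Phi(n)\|\lesssim e^{-\gamma|n|}$ and $e^{-\gamma c}\lesssim\|\Phi(c)\|$. Since $c-|n|\le|n-c|$ and $\gamma\ge0$,
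\[
\|\Phi(n)\|\lesssim e^{\gamma|n-c|}\|\Phi(c)\|.
\]
Insert this bound for $n=a$ and $n=b$ into Lemma \ref{split}, and divide by $e^{\gamma(b-a)}\|\Phi(c)\|$. This gives
\begin{equation}\label{cut}
N(a,b)\lesssim N(a,c)+N(c,b)\qquad\text{for }-3y\le a\le c\le b\le3y,\quad c\in\{0,y\}.
\end{equation}

\medskip
\noindent\textbf{Step 2: induction on the length.}
Let $s_k=2-(3/4)^k$. Then
\[
s_0=1,\qquad 1\le s_k<2,\qquad \tfrac32s_{k+1}<1+s_k.
\]
We claim that for each fixed $k\ge0$,
\begin{equation}\label{flat}
N(a,b)\lesssim e^{(L-\gamma)y}\qquad\text{for }-3y\le a\le b\le3y,\quad b-a\le s_ky.
\end{equation}
For $k=0$ this follows from \eqref{L}, because $L>\gamma$.

Assume \eqref{flat} for $k$, and let $[a,b]\subset[-3y,3y]$ have length $m=b-a\le s_{k+1}y$. By \eqref{move}, $N(a,b)\lesssim N(a_m,b_m)$. By \eqref{where}, for large $y$,
\[
[a_m,b_m]\subset[-y,\,y+s_ky].
\]
Cut $[a_m,b_m]$ at those of the points $0$ and $y$ that it contains. There are at most three pieces. Each lies in one of $[-y,0]$, $[0,y]$, $[y,y+s_ky]$, and so has length at most $s_ky$. Applying \eqref{cut} at most twice, and then the induction hypothesis to each piece, we obtain $N(a_m,b_m)\lesssim e^{(L-\gamma)y}$. This proves \eqref{flat} for $k+1$.

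\medskip
\noindent\textbf{Step 3: conclusion.}
Fix $k$ and take $m=\lfloor s_ky\rfloor$. By \eqref{where}, $[a_m,b_m]\subset[-3y,3y]$ for large $y$. Hence \eqref{large} and \eqref{flat} give
\[
e^{(L-\gamma-2\beta)s_ky}\lesssim N(a_m,b_m)\lesssim e^{(L-\gamma)y}.
\]
Therefore $s_k(L-\gamma-2\beta)\le L-\gamma$. Letting $k\to\infty$, we get $L-\gamma\le4\beta$, contrary to our assumption.

Thus every generalized eigenfunction satisfies $\gamma\ge L-4\beta\ge\ln|\lambda|-4\beta>0$. By the reduction in \S2, Theorem \ref{main} follows. \qed

\end{document}
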